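\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KL}[2]{\mathcal{D}(#1\,\|\,#2)}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prev}{prev}

\title{Sweeping Through Matroids: Entropy Contraction under Random Reshuffling, and Slow Mixing of Fixed Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove mixing time bounds for sweeping versions of the down-up walk, which resample each of the $k$ elements of the current set exactly once per round. If the order is drawn afresh in every round, then $O(\log^2 k)$ sweeps suffice for the weighted bases of any matroid, and for any homogeneous strongly Rayleigh distribution, such as a $k$-determinantal point process. The bound does not depend on the ground set, the weights, or the starting set. The main ingredient is an inequality stating that the relative entropy which survives a sweep is at most $O(\log k)$ times the relative entropy which the sweep destroys.

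Reshuffling is necessary. With a fixed order, the set of current elements can stay far from stationarity for $\Omega(k^2)$ sweeps, already for spanning trees of a cycle. If the order is shuffled once and then reused, it can be far from stationarity after $\Omega(k/\log k)$ sweeps. As an application, a simple reservoir rule samples a random basis of an $n$-element matroid in $O(\log^2 n)$ random-order passes while storing only two bases and one more element.
\end{abstract}

\section{Introduction}

Let $\mu$ be a probability distribution on the $k$-element subsets of $[n]$, where $k\ge2$. We call $\mu$ \emph{log-concave} if the polynomial $\sum_S\mu(S)\prod_{i\in S}z_i$ is a log-concave function on the positive orthant. Examples include weighted matroid bases, where $\mu(S)\propto\prod_{e\in S}w_e$ on the bases of a matroid, and homogeneous strongly Rayleigh distributions \cite{AOV18,BH20}.

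To \emph{resample} an element $x$ of a set $S$ means to replace it by an element $y$, possibly $x$ itself, chosen with probability proportional to $\mu(S-x+y)$. The down-up walk resamples a uniformly random element at each step. A \emph{sweep} instead keeps the set as a list $(x_1,\dots,x_k)$ and resamples $x_1,x_2,\dots,x_k$ in turn, each new element taking the position of the one it replaces. There are two natural ways to repeat this.
\begin{itemize}
\item The \emph{reshuffled scan} $R$ lists the current set in a uniformly random order, performs a sweep, and forgets the order.
\item The \emph{fixed-order scan} repeats sweeps on the same list. Equivalently, it always resamples the element that has waited longest.
\end{itemize}
Both preserve $\mu$. In both cases we measure convergence of the unordered set only.

The down-up walk is well understood. Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV19} showed that its spectral gap is at least $1/k$, and Cryan, Guo and Mousa \cite{CGM21} showed that it contracts relative entropy at the same rate. Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV21} then obtained the optimal mixing time of $O(k\log k)$ steps from any start, which is the cost of $O(\log k)$ sweeps. All of these analyses need the resampled position to be chosen independently at every step.

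Whether systematic sweeps are as good as independent updates is a long-standing question about Gibbs samplers; see the discussion by Diaconis \cite[Section 4]{Dia13}. In general the two can differ by polynomial factors \cite{HDMR16}, and Gaitonde and Mossel \cite{GM24} compare their spectral gaps up to such factors. Closest to our setting, Alev and Parzanchevski \cite{AP23} bound sweeps on partite high-dimensional expanders, and Blanca and Rafid \cite{BR26} derive optimal mixing of sweeps from approximate tensorization of entropy. These results start from a spectral or entropic inequality for the Gibbs sampler on \emph{lists}, and log-concavity gives no such inequality. If $\mu$ is supported on a single set, the order of the list never changes, and a small perturbation of $\mu$ makes the gap on lists positive but arbitrarily small. We are not aware of any earlier bound for either scan on matroids.

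Our first result shows that reshuffling costs at most a logarithmic factor. It is stated in terms of the exchange constant $\alpha$ of \cite{ALOVV21}, recalled in Definition~\ref{def:exchange}. One can take $\alpha=1$ for weighted matroid bases and $\alpha=k^2$ for strongly Rayleigh distributions.

\begin{theorem}\label{thm:main}
Let $\mu$ be log-concave with $\alpha$-exchange. For every distribution $\nu$ on $\supp\mu$,
\[
\KL{\nu R}{\mu}\le\Big(1-\frac{1}{9+4\log(\alpha k)}\Big)\KL{\nu}{\mu}
\qquad\text{and}\qquad
\KL{\nu R}{\mu}\le k\log(\alpha k).
\]
Consequently, for weighted matroid bases and for homogeneous strongly Rayleigh distributions, the reshuffled scan is within total variation distance $\epsilon$ of $\mu$ after $O(\log k\cdot\log(k/\epsilon))$ sweeps, from any starting set in the support.
\end{theorem}

At least $\Omega(\log k)$ sweeps are needed in general (Remark~\ref{rem:triangles}). For an arbitrary log-concave $\mu$, the available exchange constant is $2^{O(k)}$, and Theorem~\ref{thm:main} gives only $O(k\log(k/\epsilon))$ sweeps. The relaxation time, however, is always a constant number of sweeps.

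\begin{theorem}\label{thm:chi}
For every log-concave $\mu$ and every $\nu$ on $\supp\mu$, we have $\chi^2(\nu R\,\|\,\mu)\le\frac45\,\chi^2(\nu\,\|\,\mu)$.
\end{theorem}

Our next result shows that the order has to be redrawn. Let $\nu_N$ be the distribution of the unordered set after $N$ sweeps of the fixed-order scan.

\begin{theorem}\label{thm:lower}
Let $\mu$ be the uniform distribution on the spanning trees of a graph $G$ with $k+1$ vertices.
\begin{enumerate}
\item[(a)] If $G$ is a cycle, then from every initial list, $\tv{\nu_N-\mu}\ge1/2$ for all $1\le N\le k^2/1024$.
\item[(b)] For every sufficiently large perfect square $k$, there are a simple graph $G$ and a starting tree with the following property. Even if the initial list is a uniformly random ordering of that tree, $\tv{\nu_N-\mu}\ge1/2$ for at least a third of the integers $1\le N\le k/(216\log k)$.
\end{enumerate}
\end{theorem}

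The slowdown is at most polynomial. Since the distance $\tv{\nu_N-\mu}$ need not be monotone in $N$, we bound the number of sweeps at which it is large.

\begin{theorem}\label{thm:upper}
Let $\mu$ be log-concave with $\alpha$-exchange. From every initial list whose set lies in $\supp\mu$,
\[
\sum_{N\ge1}\tv{\nu_N-\mu}^2\le k^3\log(\alpha k).
\]
In particular, the distance exceeds $\epsilon$ for at most $k^3\log(\alpha k)/\epsilon^2$ values of $N\ge1$.
\end{theorem}

Thus reshuffling is polylogarithmic for matroids, and reusing an order is polynomial. We do not determine the exact rates. Our upper and lower bounds differ by a factor $\log k$ for the reshuffled scan and by a factor $k\log k$ for the fixed-order scan. We also do not know whether a polylogarithmic bound holds for all log-concave distributions.

Finally, applying Theorem~\ref{thm:main} to the dual matroid gives a sampler that reads its input sequentially.

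\begin{corollary}\label{cor:stream}
Let a matroid of rank $r$ on $n$ elements have positive weights $w$. Suppose that its ground set can be read in passes, each in a fresh uniformly random order. Then a basis whose law is $\epsilon$-close in total variation to $\PP[B]\propto\prod_{e\in B}w_e$ can be produced in $O(\log n\cdot\log(n/\epsilon))$ passes. The algorithm stores at most $2r+1$ elements and computes at most one fundamental circuit per element read.
\end{corollary}

\subsection{Techniques}

Resampling position $j$ lowers the relative entropy of the list by some amount $\ell_j$. Log-concavity implies that $\ell_j$ is at least a $1/k$ fraction of the relative entropy held by the positions not yet visited, conditioned on those already visited. This alone gives no contraction. Information could move from the old elements into the new ones early in the sweep, and the new ones are not touched again.

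We show that information cannot be copied much faster than it is destroyed. Condition on the elements already inserted, and compare three laws for position $j$: its law before resampling, its law after resampling, and its stationary law. The first is within relative entropy $\ell_j$ of each of the other two. For the second law this is immediate. For the third it uses log-concavity and the random order of the remaining positions. The triangle inequality then bounds the Hellinger distance between the new law and the stationary law.

To return from Hellinger distance to relative entropy we need a pointwise bound on a density. Approximate exchange supplies one: no choice of the other elements makes a new element more than $\alpha k$ times as likely as its stationary marginal. The idea of bounding the law of freshly inserted elements through an exchange injection is due to \cite{ALOVV21}, where it gives a warm start. We use it at every step of every sweep, to obtain a multiplicative contraction.

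The lower bounds exploit the order of the list, which can remember the past for a long time. On a cycle, the scan rotates the list and displaces each edge by a random amount of variance $O(1)$ per lap. The omitted edge therefore stays predictable for about $k^2$ sweeps.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} collects the facts we use about divergences and log-concave distributions. Section~\ref{sec:mixing} proves Theorems~\ref{thm:main} and~\ref{thm:chi}, assuming the density bound, which is proved in Section~\ref{sec:exchange}. Section~\ref{sec:fixed} proves Theorems~\ref{thm:lower} and~\ref{thm:upper}, and Section~\ref{sec:stream} proves Corollary~\ref{cor:stream}.

\section{Preliminaries}\label{sec:prelim}

All logarithms are natural. We write $S-x+y$ for $(S\setminus\{x\})\cup\{y\}$. For background on matroids, see \cite{Oxl11}.

\subsection{Divergences}

For distributions $p,r$ on a finite set, let
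\[
\KL{p}{r}=\sum_y p(y)\log\frac{p(y)}{r(y)},\qquad
H^2(p,r)=\sum_y\Big(\sqrt{p(y)}-\sqrt{r(y)}\Big)^2,
\]
and let $\chi^2(p\,\|\,r)=\Var_r(p/r)$. We use the chain rule and the data processing inequality for $\mathcal D$, the triangle inequality for $H$, and the standard bounds
\begin{equation}\label{eq:standard}
H^2(p,r)\le\KL{p}{r},\qquad
\tv{p-r}^2\le\tfrac12\KL{p}{r},\qquad
\tv{p-r}^2\le\Var_r\big(\sqrt{p/r}\big).
\end{equation}
The first bound can be reversed when the density is bounded. This is classical (see, e.g., \cite{BM98}), and we include the short proof.

\begin{lemma}\label{lem:reverse}
If $p\le Mr$ pointwise, where $M\ge1$, then $\KL{p}{r}\le(2+\log M)H^2(p,r)$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{p/r}$ and $\phi(s)=2s^2\log s-s^2+1$. Then $\KL{p}{r}=\E_r\,\phi(s)$ and $H^2(p,r)=\E_r(s-1)^2$, so it suffices to compare the integrands.

For $s\ge1$,
\[
(2+2\log s)(s-1)^2-\phi(s)=3s^2-4s+1-2(2s-1)\log s .
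\]
The right side and its derivative vanish at $s=1$, and its second derivative $6-4/s-2/s^2$ is nonnegative. Hence $\phi(s)\le(2+\log M)(s-1)^2$ when $1\le s^2\le M$.

For $0<s\le1$, put $u=1/s$. Then $u^2\big(2(s-1)^2-\phi(s)\big)=u^2-4u+3+2\log u$. This vanishes at $u=1$ and has derivative $2(u-1)^2/u\ge0$. Hence $\phi(s)\le2(s-1)^2$, and this also holds at $s=0$.
\end{proof}

\subsection{Log-Concave Distributions}

For a set $A$ contained in some member of $\supp\mu$, the \emph{link} $\mu_A$ is the law of $S\setminus A$ when $S\sim\mu$ is conditioned to contain $A$. Links of log-concave distributions are log-concave \cite{ALOV19,BH20}. Let $D_i$ be the kernel that replaces a set by a uniformly random $i$-element subset of it.

\begin{lemma}[\cite{CGM21}]\label{lem:cgm}
Let $\tau$ be a log-concave distribution on $m$-element sets, and let $\sigma$ be a distribution on $\supp\tau$. For $0\le i\le m$,
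\[
\KL{\sigma D_i}{\tau D_i}\le\frac im\,\KL{\sigma}{\tau}.
\]
\end{lemma}

Cryan, Guo and Mousa state this for consecutive levels, and the form above follows by iteration. Taking $\sigma=(1+\delta f)\tau$ for a centered $f$ and letting $\delta\to0$ gives a version for variance. If $(x_1,\dots,x_m)$ is a uniformly ordered sample from $\tau$ and $f$ is a symmetric function, then
\begin{equation}\label{eq:var}
\Var\big(\E[f\mid x_1,\dots,x_i]\big)\le\frac im\Var(f).
\end{equation}

\subsection{Approximate Exchange}

\begin{definition}[\cite{ALOVV21}]\label{def:exchange}
For $\alpha\ge1$, we say that $\mu$ has \emph{$\alpha$-exchange} if, for all $S,T\in\supp\mu$ and $y\in S\setminus T$, some $t\in T\setminus S$ satisfies
\[
\mu(S)\mu(T)\le\alpha\,\mu(S-y+t)\,\mu(T-t+y).
\]
\end{definition}

The property passes to links, because the exchanged elements lie outside $S\cap T$. Weighted matroid bases have $1$-exchange, by symmetric basis exchange. It is shown in \cite{ALOVV21} that strongly Rayleigh distributions on $k$-element sets have $k^2$-exchange, and that all log-concave distributions have $2^{O(k)}$-exchange.

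\subsection{Sweeps}\label{sec:sweeps}

Let $\Omega$ be the set of orderings of members of $\supp\mu$, and let $\pi(x)=\mu(\{x_1,\dots,x_k\})/k!$. The symbols $x_{<j}$, $x_{\le j}$ and $x_{-j}$ denote the entries before $j$, up to $j$, and other than $j$. Conditioned on $x_{<j}$, the remaining entries under $\pi$ are a uniformly ordered sample from a link of $\mu$.

Let $\Pi_j$ be the kernel that resamples $x_j$, that is, redraws it from $\pi(\cdot\mid x_{-j})$. On functions, $\Pi_j$ is the conditional expectation given $x_{-j}$, which is an orthogonal projection in $L^2(\pi)$. All norms of functions are taken in this space.

Given a distribution $\rho_0$ on $\Omega$, we write $\rho_j=\rho_{j-1}\Pi_j$ for $1\le j\le k$. The densities $f_j=\rho_j/\pi$ satisfy $f_j=\Pi_jf_{j-1}$. The laws $\rho_{j-1}$ and $\rho_j$ have the same marginal on $x_{-j}$, and the conditional law of $x_j$ under $\rho_j$ is that of $\pi$. By the chain rule, the \emph{loss} at step $j$ therefore satisfies
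\begin{equation}\label{eq:loss}
\ell_j:=\KL{\rho_{j-1}}{\pi}-\KL{\rho_j}{\pi}=\KL{\rho_{j-1}}{\rho_j}.
\end{equation}

We call $\rho_0$ \emph{exchangeable} if it is invariant under all permutations of the positions. In that case $\rho_{j-1}$ is invariant under permutations of the positions $j,\dots,k$, since these permutations commute with $\Pi_1,\dots,\Pi_{j-1}$.

\section{Mixing Time Analysis}\label{sec:mixing}

Theorem~\ref{thm:main} follows from the next lemma, which compares the entropy surviving a sweep with the entropy lost during it.

\begin{lemma}\label{lem:sweep}
Let $\mu$ be log-concave with $\alpha$-exchange.
\begin{enumerate}
\item[(a)] For every $\rho_0$, we have $\KL{\rho_k}{\pi}\le k\log(\alpha k)$.
\item[(b)] If $\rho_0$ is exchangeable, then $\KL{\rho_k}{\pi}\le\big(8+4\log(\alpha k)\big)\sum_{j=1}^k\ell_j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:sweep}]
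Let $\rho_0$ be the law of a uniformly ordered sample from $\nu$. Then $\rho_0$ is exchangeable and $\KL{\rho_0}{\pi}=\KL{\nu}{\mu}$. Forgetting the order maps $\rho_k$ to $\nu R$ and $\pi$ to $\mu$, so $\KL{\nu R}{\mu}\le\KL{\rho_k}{\pi}$. Part (a) now gives the second inequality of the theorem.

Put $\Lambda=8+4\log(\alpha k)$. The losses telescope, so part (b) reads
\[
\KL{\rho_k}{\pi}\le\Lambda\big(\KL{\nu}{\mu}-\KL{\rho_k}{\pi}\big).
\]
Rearranging gives $\KL{\rho_k}{\pi}\le\frac{\Lambda}{\Lambda+1}\KL{\nu}{\mu}$, which is the first inequality.

Use the second inequality for the first sweep, and the first inequality for the next $N$ sweeps. By \eqref{eq:standard},
\[
\tv{\nu R^{N+1}-\mu}^2\le\tfrac12\,k\log(\alpha k)\,e^{-N/(\Lambda+1)}.
\]
When $\alpha\le k^2$, this is at most $\epsilon^2$ for some $N=O(\log k\cdot\log(k/\epsilon))$.
\end{proof}

The proof of Lemma~\ref{lem:sweep} uses exchange only through the following bound, which we prove in Section~\ref{sec:exchange}.

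\begin{lemma}\label{lem:density}
If $\mu$ has $\alpha$-exchange, then for all $x\in\Omega$, all positions $j$ and all $y\in[n]$,
\[
\pi(x_j=y\mid x_{-j})\le\alpha k\cdot\pi(x_j=y\mid x_{<j}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Fix $j$. The laws $\rho_{j-1},\rho_j,\dots,\rho_k$ have the same marginal on $x_{<j}$. Throughout the proof, $\E$ denotes expectation over $x_{<j}$ drawn from this marginal. Let $q_j$, $p_j$ and $r_j$ be the conditional laws of $x_j$ given $x_{<j}$ under $\rho_{j-1}$, $\rho_j$ and $\pi$, respectively.

The steps after step $j$ do not change $x_{\le j}$. Hence $p_j$ is also the conditional law of $x_j$ given $x_{<j}$ under $\rho_k$, and the chain rule gives
\begin{equation}\label{eq:chain}
\KL{\rho_k}{\pi}=\sum_{j=1}^k\E\,\KL{p_j}{r_j}.
\end{equation}
Moreover, $p_j$ is a mixture of laws $\pi(\cdot\mid x_{-j})$ that share the prefix $x_{<j}$. By Lemma~\ref{lem:density},
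\begin{equation}\label{eq:pointwise}
p_j\le\alpha k\,r_j .
\end{equation}
Each term of \eqref{eq:chain} is therefore at most $\log(\alpha k)$. This proves (a).

Now let $\rho_0$ be exchangeable. We claim that
\begin{equation}\label{eq:two}
\E\,\KL{q_j}{p_j}\le\ell_j\qquad\text{and}\qquad\E\,\KL{q_j}{r_j}\le\ell_j .
\end{equation}
For the first bound, project $\rho_{j-1}$ and $\rho_j$ to $x_{\le j}$. The relative entropy between the projections equals $\E\,\KL{q_j}{p_j}$. By data processing and \eqref{eq:loss}, it is at most $\ell_j$.

For the second bound, put $m=k-j+1$ and condition on $x_{<j}$. Let $\sigma$ and $\tau$ be the conditional laws of the set $\{x_j,\dots,x_k\}$ under $\rho_{j-1}$ and $\pi$. Then $\tau$ is a link of $\mu$, so it is log-concave. Under both $\rho_{j-1}$ and $\pi$, this set is listed in uniformly random order. Three identities follow:
\begin{itemize}
\item The conditional relative entropy of $(x_j,\dots,x_k)$ is $\KL{\sigma}{\tau}$.
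\item The conditional relative entropy of $(x_{j+1},\dots,x_k)$ is $\KL{\sigma D_{m-1}}{\tau D_{m-1}}$.
\item The laws of the single entry $x_j$ are $q_j=\sigma D_1$ and $r_j=\tau D_1$.
\end{itemize}
The quantity $\KL{\rho_j}{\pi}$ is the relative entropy between the marginals of $\rho_{j-1}$ and $\pi$ on $x_{-j}$. Applying Lemma~\ref{lem:cgm} first with $i=m-1$ and then with $i=1$, we obtain
\[
\ell_j=\E\big[\KL{\sigma}{\tau}-\KL{\sigma D_{m-1}}{\tau D_{m-1}}\big]
\ge\frac1m\,\E\,\KL{\sigma}{\tau}
\ge\E\,\KL{q_j}{r_j}.
\]
This proves \eqref{eq:two}.

By the triangle inequality, \eqref{eq:standard} and \eqref{eq:two},
\[
\E\,H^2(p_j,r_j)\le2\,\E\,H^2(q_j,p_j)+2\,\E\,H^2(q_j,r_j)\le4\ell_j .
\]
By \eqref{eq:pointwise}, Lemma~\ref{lem:reverse} applies with $M=\alpha k$. It gives
\[
\E\,\KL{p_j}{r_j}\le4\big(2+\log(\alpha k)\big)\ell_j .
\]
Summing over $j$ and using \eqref{eq:chain} proves (b).
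\end{proof}

For variance, the triangle inequality is available directly, so the same argument needs no density bound.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Let $\rho_0$ be the law of a uniformly ordered sample from $\nu$, and put $d_j=f_{j-1}-f_j$. Since each $\Pi_j$ is an orthogonal projection,
\[
\sum_j\norm{d_j}^2=\Var(f_0)-\Var(f_k).
\]
Let $E_j$ be the conditional expectation given $x_{\le j}$ under $\pi$, and let $\Delta_j=E_j-E_{j-1}$, which is also an orthogonal projection. For $i>j$ we have $\Delta_j\Pi_i=\Delta_j$. Therefore
\[
\Delta_jf_k=\Delta_jf_j=\Delta_jf_{j-1}-\Delta_jd_j .
\]
The function $f_{j-1}$ is symmetric in its last $m=k-j+1$ arguments. Apply \eqref{eq:var} in the link of each prefix $x_{<j}$, first with $i=1$ and then with $i=m-1$. This gives
\[
\norm{\Delta_jf_{j-1}}^2\le\frac1m\norm{f_{j-1}-E_{j-1}f_{j-1}}^2\le\norm{d_j}^2 .
\]
Hence $\norm{\Delta_jf_k}\le2\norm{d_j}$, and
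\[
\Var(f_k)=\sum_j\norm{\Delta_jf_k}^2\le4\big(\Var(f_0)-\Var(f_k)\big).
\]
So $\Var(f_k)\le\frac45\Var(f_0)$. Finally, $\Var(f_0)=\chi^2(\nu\,\|\,\mu)$, and $\chi^2(\nu R\,\|\,\mu)\le\Var(f_k)$ by data processing.
\end{proof}

\begin{remark}\label{rem:triangles}
Consider uniform spanning trees of $k/2$ triangles glued at a common vertex. The triangles evolve independently under $R$. In each triangle, a sweep leaves the omitted edge unchanged with probability $1/4$, and moves it to each other edge with probability $3/8$. After $N$ sweeps, the original edge is therefore omitted with probability $\frac13+\frac23(-\frac18)^N$. By Chebyshev's inequality, the number of triangles in which this happens distinguishes the chain from $\mu$ until $N=\frac{\log k}{2\log8}-O(1)$.
\end{remark}

\section{A Density Bound from Approximate Exchange}\label{sec:exchange}

We now prove Lemma~\ref{lem:density}. The argument is a one-step form of the injection used for the warm start in \cite{ALOVV21}.

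\begin{lemma}\label{lem:cocircuit}
Let $\tau$ be a distribution on $m$-element sets with $\alpha$-exchange. For every set $S$ of size $m-1$ and every $y\notin S$,
\[
\tau(S+y)\le\alpha\cdot\PP_{U\sim\tau}[y\in U]\cdot\sum_{t\notin S}\tau(S+t).
\]
\end{lemma}

\begin{proof}
We may assume that $\tau(S+y)>0$. To each $T\in\supp\tau$ we assign a pair $(t,U)$. If $y\in T$, take $t=y$ and $U=T$. Otherwise, apply $\alpha$-exchange to $S+y$, $T$ and $y$ to obtain $t\in T\setminus(S+y)$, and take $U=T-t+y$. In both cases $t\notin S$, $y\in U$, and
\[
\tau(S+y)\,\tau(T)\le\alpha\,\tau(S+t)\,\tau(U).
\]
The assignment is injective, because $T=U-y+t$. Summing over $T$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
If $y$ occurs in $x_{-j}$, the left side is zero. Otherwise, let $\tau$ be the link of $\{x_1,\dots,x_{j-1}\}$, let $m=k-j+1$, and let $S=\{x_{j+1},\dots,x_k\}$. Then
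\[
\pi(x_j=y\mid x_{-j})=\frac{\tau(S+y)}{\sum_{t\notin S}\tau(S+t)},
\qquad
\pi(x_j=y\mid x_{<j})=\frac1m\,\PP_{U\sim\tau}[y\in U].
\]
By Lemma~\ref{lem:cocircuit}, the first quantity is at most $\alpha m\le\alpha k$ times the second.
\end{proof}

\section{Sweeping in a Fixed Order}\label{sec:fixed}

\subsection{Lower Bounds}

Consider a cycle with edges $0,1,\dots,k$. A spanning tree omits exactly one edge, which we call the \emph{hole}. Resampling an entry of the list swaps it with the hole with probability $1/2$, and otherwise changes nothing. After relabeling, the initial list is $(1,\dots,k)$ and the initial hole is $0$.

Let $G_1,G_2,\dots$ be independent with $\PP[G_i=g]=2^{-g-1}$ for integers $g\ge0$. They have mean $1$ and variance $2$. Put $Z_0=0$ and $Z_i=\sum_{a\le i}(G_a-1)$.

\begin{lemma}\label{lem:trace}
Let $h$ be the hole after $N\ge1$ sweeps. There is a coupling of $h$ with $(Z_i)$ such that, for some random $1\le i\le N$, one of the following holds:
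\begin{enumerate}
\item[(i)] $h\ne0$ and $h\equiv-(N+1)-Z_i\pmod{k+1}$.
\item[(ii)] $h=0$, and the interval $[Z_{i-1},Z_i]$ contains an integer congruent to $-(N+1)$ modulo $k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach an independent fair coin to every integer. Step $u\ge1$ performs a swap exactly when coin $u$ is heads. Let $\prev(u)$ be the largest index $v\le u$ whose coin is heads. Let $e_u$ be the entry about to be resampled at step $u$, and let $h_u$ be the hole after step $u$, with $h_0=0$. The dynamics give three rules:
\begin{itemize}
\item For $1\le u\le k$, we have $e_u=u$.
\item For $u\ge0$, we have $h_u=e_{\prev(u)}$ if $\prev(u)\ge1$, and $h_u=0$ otherwise.
\item For $u>k$, we have $e_u=e_{u-k}$ if coin $u-k$ is tails, and $e_u=h_{u-k-1}$ if it is heads.
\end{itemize}

We trace $h=h_{Nk}$ backwards. Put $U_0=Nk+k$ and $U_1=\prev(Nk)$. For $i\ge1$, put $U_{i+1}=U_i-k$ if coin $U_i-k$ is tails, and $U_{i+1}=\prev(U_i-k-1)$ otherwise. Each step of the trace inspects only coins with smaller indices than all those inspected before. The variables $G_i=U_{i-1}-k-U_i$ are therefore independent, and each takes the value $g\ge0$ with probability $2^{-g-1}$. With $w_i=Nk+k-i(k+1)$, we have
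\[
U_i=w_i-Z_i,\qquad U_{i-1}-k-1=w_i-Z_{i-1},\qquad w_i\equiv-(N+1)\pmod{k+1}.
\]

Let $i\ge1$ be the first index with $U_i\le k$. Since $U_N\le k$, we have $i\le N$. If $U_i\ge1$, the rules give $h=U_i$, which is case (i). If $U_i\le0$, they give $h=0$. In that case $U_i\le0\le U_{i-1}-k-1$, so $Z_{i-1}\le w_i\le Z_i$, which is case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Since $1\le N\le k^2/1024$, we have $k\ge32$. Put $s=(k+1)/8$. By Kolmogorov's inequality,
\[
\PP\Big[\max_{i\le N}|Z_i|\ge s\Big]\le\frac{2N}{s^2}\le\frac18 .
\]
Outside this event, Lemma~\ref{lem:trace} places the hole in a deterministic set of at most $2s+2$ edges. Under $\mu$ the hole is uniform, so this set has probability at most $\frac14+\frac2{k+1}\le\frac38$. The total variation distance is therefore at least $\frac78-\frac38=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
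Write $k=b^2$, and glue $b$ cycles of length $b+1$ at a common vertex. Start from any spanning tree, and call its $b$ omitted edges \emph{marked}. Resampling an edge affects only its own cycle. Whatever the initial order is, each cycle therefore undergoes a fixed-order scan of its own $b$ positions.

Suppose that $N\le b^2/(432\log b)=k/(216\log k)$, and that $N+1$ is at distance at least $b/4$ from every multiple of $b+1$. For large $b$, the second condition holds for at least a third of the integers $N$ in this range. Apply Lemma~\ref{lem:trace} with $b$ in place of $k$. It shows that a given cycle can omit its marked edge after $N$ sweeps only if $\max_{i\le N}|Z_i|\ge b/4$.

The function
\[
\kappa(\theta)=\log\E\,e^{\theta(G_1-1)}=-\theta-\log(2-e^\theta)
\]
satisfies $\kappa(0)=\kappa'(0)=0$. For $|\theta|\le1/4$ we have $\kappa''(\theta)=2e^\theta/(2-e^\theta)^2\le6$, and hence $\kappa(\theta)\le3\theta^2$. Take $\theta=12(\log b)/b$, which is at most $1/4$ for large $b$. Doob's maximal inequality, applied to $e^{\theta Z_i}$ and $e^{-\theta Z_i}$, gives
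\[
\PP\Big[\max_{i\le N}|Z_i|\ge b/4\Big]\le2\exp\big(-\theta b/4+3N\theta^2\big)\le2b^{-2}.
\]

So some marked edge is omitted with probability at most $2/b$. This holds for every initial order, and hence for a random one. Under $\mu$, the same event has probability $1-(1-\frac1{b+1})^b$, which tends to $1-1/e$. For large $b$, the two probabilities differ by at least $1/2$.
\end{proof}

\subsection{An Upper Bound}

Without exchangeability, we can still show that a sweep with small loss must have started from a nearly stationary set. The first step below is the telescoping argument familiar from comparisons of scans such as \cite{GM24}, applied to square roots of densities.

\begin{lemma}\label{lem:fixed}
Let $\mu$ be log-concave. Let $\rho_0$ be any distribution on $\Omega$, let $\nu$ be the law of its unordered set, and let $L=\sum_{j=1}^k\ell_j$. Then $\tv{\nu-\mu}^2\le k^2L$.
\end{lemma}

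\begin{proof}
Put $\varphi_j=\sqrt{f_j}$. By \eqref{eq:standard} and \eqref{eq:loss}, we have $\norm{\varphi_{j-1}-\varphi_j}^2\le\ell_j$. The triangle inequality and Cauchy--Schwarz then give $\norm{\varphi_0-\varphi_j}^2\le kL$. The function $\varphi_j$ depends only on $x_{-j}$, and $\Pi_j\varphi_0$ is the closest such function to $\varphi_0$. Therefore
\begin{equation}\label{eq:each}
\norm{\varphi_0-\Pi_j\varphi_0}^2\le kL\qquad\text{for every }j.
\end{equation}

Let $\omega$ be a uniformly random permutation of the positions, and put
\[
\psi(x)=\big(\E_\omega\,\varphi_0(\omega x)^2\big)^{1/2}.
\]
Then $\psi$ is the square root of $\nu/\mu$, evaluated at the set of entries of $x$. Draw $x\sim\pi$, and obtain $x'$ by resampling $x_k$. For every function $g$, we have $\norm{g-\Pi_kg}^2=\frac12\E(g(x)-g(x'))^2$. By the reverse triangle inequality,
\[
\big(\psi(x)-\psi(x')\big)^2\le\E_\omega\big(\varphi_0(\omega x)-\varphi_0(\omega x')\big)^2 .
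\]
The pair $(\omega x,\omega x')$ is a stationary list together with its update at a uniformly random position. So \eqref{eq:each} gives $\norm{\psi-\Pi_k\psi}^2\le kL$.

Since $\psi$ is symmetric, \eqref{eq:var} with $i=k-1$ gives $\Var(\psi)\le k\norm{\psi-\Pi_k\psi}^2\le k^2L$. The last bound in \eqref{eq:standard} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K_N$ be the relative entropy of the list with respect to $\pi$ after $N$ sweeps. Lemma~\ref{lem:fixed} gives $\tv{\nu_N-\mu}^2\le k^2(K_N-K_{N+1})$. Summing over $N\ge1$ gives at most $k^2K_1$, and $K_1\le k\log(\alpha k)$ by Lemma~\ref{lem:sweep}(a).
\end{proof}

\section{Sampling Bases from a Stream}\label{sec:stream}

We run the reshuffled scan on the complement of the basis. The add-and-evict step below is that of \cite{RTF18,ALOVV21}, where the added element is chosen independently at each step. Theorem~\ref{thm:main} allows us to take the elements in the order in which they arrive.

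\begin{proof}[Proof of Corollary~\ref{cor:stream}]
In the first pass, build a basis $B$ greedily. In each later pass, do the following.
\begin{enumerate}
\item Store a copy $A$ of the current basis $B$.
\item When an element $e\notin A$ arrives, find the unique circuit $C$ in $B+e$. Choose $f\in C$ with probability proportional to $1/w_f$, and replace $B$ by $B+e-f$. Skip the elements of $A$.
\end{enumerate}
An element $e\notin A$ cannot enter $B$ before it arrives, so the second step is well defined. The algorithm stores only $A$, $B$ and the current element.

Let $Y=[n]\setminus B$. Under the target distribution, $Y$ is a basis of the dual matroid with $\PP[Y]\propto\prod_{e\in Y}1/w_e$. This distribution is log-concave and has $1$-exchange, with $k=n-r$. The set $Y-e+f$ is a dual basis exactly when $f\in C$, so the second step resamples $e$ in $Y$. A uniformly random order of the ground set induces a uniformly random order of $[n]\setminus A$. Each pass is therefore one step of $R$.

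If $k\le1$, one pass gives an exact sample. Otherwise, Theorem~\ref{thm:main} shows that $O(\log n\cdot\log(n/\epsilon))$ passes suffice.
\end{proof}

\end{document}
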